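\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tor}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The Boltzmann limit in higher mean]{A short proof of the Boltzmann
limit in higher mean for the Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of T.~Chen's theorem that the Wigner transform of a
weakly random Schr\"odinger evolution on $\Z^3$ converges in every $r$-th mean
to a solution of the linear Boltzmann equation. The proof uses no Feynman
graphs, either for the fluctuations or for the expectation. It needs no
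restriction on the WKB phase, and it improves the fluctuation bound from
$\lambda^{1/(300r)}$ to $\lambda^{1/2}|\log\lambda|^3$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the kinetic limit of the Anderson Hamiltonian
\[
  H=-\tfrac12\Delta+\lambda V_\omega\qquad\text{on }\ell^2(\Z^3),
\]
where the values $V_\omega(x)=\omega_x$ are independent standard Gaussian
variables and $\lambda$ is small. Over times and distances of order
$\lambda^{-2}$, a particle is scattered a bounded number of times on average,
and its Wigner transform is governed by a linear Boltzmann equation.

For the disorder average, this was shown by Spohn \cite{Sp} for short
macroscopic times, by Erd\H os and Yau \cite{EY} for all macroscopic times in
the continuum, and by Chen \cite{Ch1} on the lattice. Chen
\cite[Theorem 2.2]{Ch2} then bounded the $L^r$ norm of the fluctuations by
$\lambda^{1/(300r)}$, for WKB data obeying a concentration of singularity
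condition, and deduced convergence in $r$-th mean. Butz \cite{Bu} removed that
condition and reduced the problem to the variance. Both proofs classify and
estimate the Feynman graphs of a high order Duhamel expansion, and both take
the convergence of the expectation from \cite{Ch1}.

Our purpose is a simpler proof. By the Gaussian Poincar\'e inequality, an
observable fluctuates little if its gradient in $\omega$ is small. Its
derivative in $\omega_x$ is controlled by the time a wave spends at $x$. By
Plancherel's theorem, these occupation times are controlled by the
$\ell^2\to\ell^4$ norm of the resolvent, and we bound that norm with one
Neumann series. This argument takes up Sections \ref{s:proof}--\ref{s:res}. A
reader who accepts the convergence of the expectation, as \cite{Ch2,Bu} do, can
stop there. In Section \ref{s:mean} we derive it from the same resolvent
bounds, so that no part of the theorem rests on a graph expansion.

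The closest work in method is that of Black, Drogin and Hern\'andez
\cite{BDH1,BDH2} on time-averaged quantum diffusion; see also \cite{He}. We
take from them the use of the noncommutative Khintchine inequality just above
the kinetic energy scale, the combination of the Poincar\'e inequality with
$\ell^p\to\ell^4$ resolvent bounds, and the self-consistent equation in
Section \ref{s:local}. The symmetrized Born series and the link between
occupation times and $\ell^4$ norms are both pointed out in the introduction of
\cite{BDH2}; the latter is a form of Kato's smoothing argument \cite{Ka}. We
prove what we need of these facts directly, and add three steps.
\begin{enumerate}
\item We apply the Poincar\'e inequality to the observable at a fixed time,
with a gradient bound that is uniform in the initial state.
\item We obtain the free estimate from a classical bound on Bessel functions
and the dyadic argument of Tomas \cite{To}. This covers all energies at once
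and avoids the geometry of the energy surfaces.
\item We close the equation for the expectation by a single integration by
parts, using the response formula \eqref{response}.
\end{enumerate}

Our fluctuation bound remains useful up to times $\lambda^{-5/2}$, apart from
logarithms, but we identify the limit only on the kinetic scale. For the
dynamics at longer times, see \cite{ESY,BDH2}.

\section{Definition of the model and statement of main results}

Let $\Lambda_L=\{-L,\dots,L\}^3$ with periodic boundary conditions, and let
$\Lambda_\infty=\Z^3$. Functions on $\Lambda_L$ are extended by zero when
compared with functions on $\Z^3$. With $(\tau_nf)(x)=f(x+n)$, put
\[
  H_0=-\tfrac12\Delta=3-\tfrac12\sum_{|n|=1}\tau_n,\qquad
  H_L=H_0+\lambda V_\omega\quad\text{on }\ell^2(\Lambda_L).
\]
For a function $b$ on $\Tor^3=\R^3/\Z^3$, we write $b(p)$ for the
corresponding Fourier multiplier. Thus $\tau_n=\chi_n(p)$ and $H_0=e(p)$, where
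\[
  \chi_n(v)=e^{2\pi i n\cdot v},\qquad
  e(v)=\sum_{j=1}^3(1-\cos2\pi v_j)\in[0,6].
\]

Throughout, $\eta=\lambda^2$, and $T=\eta t$ is the macroscopic time. Fix real
Schwartz functions $h,S$ on $\R^3$ with $\|h\|_{L^2}=1$, and set
\[
  \phi_0^\eta(x)=\frac{h(\eta x)\,e^{2\pi iS(\eta x)/\eta}}
  {\big(\sum_{y\in\Z^3}h(\eta y)^2\big)^{1/2}},\qquad
  \phi_t^L=e^{-itH_L}\big(\phi_0^\eta|_{\Lambda_L}\big).
\]
The rescaled Wigner transform acts on a test function $J(X,v)$ by
\[
  \langle J,W_T^{(\eta)}\rangle=\langle\phi_t^L,A_J\phi_t^L\rangle,\qquad
  A_J(y,z)=\int_{\Tor^3}J\Big(\eta\frac{y+z}2,v\Big)e^{2\pi i(y-z)\cdot v}\,dv .
\]
Inner products are linear in the second entry. If $\widehat J$ is the Fourier
transform in $X$, then
$A_J=\int e^{i\pi\eta\xi\cdot x}\widehat J(\xi,p)e^{i\pi\eta\xi\cdot x}\,d\xi$
on $\ell^2(\Z^3)$. Hence
\begin{equation}\label{AJ}
  \|A_J\|\le\|J\|_*:=\int_{\R^3}\sup_v|\widehat J(\xi,v)|\,d\xi .
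\end{equation}

Let $F_T$ be the probability measures on $\R^3\times\Tor^3$ that solve
\begin{gather*}
  \partial_TF_T+\sum_{j=1}^3\sin(2\pi v_j)\,\partial_{X_j}F_T=QF_T,\qquad
  F_0=h(X)^2\,\delta(v-\nabla S(X)),\\
  (Qb)(v)=2\pi\int_{\Tor^3}\delta(e(u)-e(v))\,[b(u)-b(v)]\,du .
\end{gather*}
With $\langle J,F\rangle=\int J\,dF$, the weak form of this equation is
\begin{equation}\label{weak}
  \langle J,F_T\rangle=\langle J,F_0\rangle
  +\int_0^T\langle\cL J,F_{T'}\rangle\,dT',\qquad
  \cL=\sum_j\sin(2\pi v_j)\,\partial_{X_j}+Q .
\end{equation}

\begin{theorem}\label{main}
Let $J$ be a Schwartz function on $\R^3\times\Tor^3$. For $1\le r<\infty$
there are $C,\lambda_0>0$, depending only on $r$ and $h$, such that for
$0<\lambda<\lambda_0$ and $0<T\le\lambda^{-1}$,
\begin{equation}\label{fluct}
  \lim_{L\to\infty}\Big(\E\big|\langle J,W_T^{(\lambda^2)}\rangle
  -\E\langle J,W_T^{(\lambda^2)}\rangle\big|^r\Big)^{1/r}
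  \le C\|J\|_*(1+T)\,\lambda^{1/2}|\log\lambda|^3 .
\end{equation}
Moreover, for all fixed $r,T\in(0,\infty)$,
\begin{equation}\label{conv}
  \lim_{\lambda\to0}\lim_{L\to\infty}
  \E\big|\langle J,W_T^{(\lambda^2)}\rangle-\langle J,F_T\rangle\big|^r=0 .
\end{equation}
\end{theorem}

Since $\lambda^{1/2}|\log\lambda|^3\le\lambda^{1/(300r)}$ for small $\lambda$,
this contains \cite[Theorem 2.2]{Ch2}. The concentration of singularity
condition is not assumed. Convergence in probability follows by Markov's
inequality.

In \cite{Ch2}, the pairing is taken with $\overline J$, and the $v$-integral is
a Riemann sum over the dual lattice when $L<\infty$. Neither convention
matters. The matrices defined by the Riemann sums are bounded uniformly in $L$
by Schur's test and converge entrywise to $A_J$, so by \eqref{volume} below
they give the same limit as $L\to\infty$.

\subsection{Standard tools}
Besides Riesz--Thorin interpolation, we use the following facts. Here $\omega$
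is a finite family of independent standard Gaussians,
$\partial_x=\partial/\partial\omega_x$, and $\|\cdot\|_{L^r}$ refers to the
probability space.

If $f(\omega)$ is $C^1$ with bounded gradient, then
$\E[\omega_xf]=\E[\partial_xf]$, and the Poincar\'e inequality
\begin{equation}\label{poincare}
  \|f-\E f\|_{L^r}\le C_r\big\|\,|\nabla f|\,\big\|_{L^r},\qquad
  |\nabla f|^2=\sum_x|\partial_xf|^2,
\end{equation}
holds with a constant depending only on $r\in[1,\infty)$
\cite[Theorem 2.2]{Pi}.

If $B_x$ are deterministic Hermitian $N\times N$ matrices, then
\begin{equation}\label{nck}
  \mathbb P\Big(\Big\|\sum_x\omega_xB_x\Big\|\ge a\Big)
  \le2Ne^{-a^2/(2\sigma^2)},\qquad
  \sigma^2=\Big\|\sum_xB_x^2\Big\| .
\end{equation}
This is the tail form of the noncommutative Khintchine inequality
\cite[Theorem 4.1]{Tr}.

Finally, suppose $\Phi$ is real and smooth with $|\Phi^{(k)}|\ge\mu$ on an
interval $I$, and that $\Phi'$ is monotone if $k=1$. Then van der Corput's
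lemma states that $|\int_Ie^{i\Phi}|\le C_k\mu^{-1/k}$
\cite[Chapter VIII, \S1.2]{St}.

\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{Reduction to a box of polynomial size}
If $f$ is supported in $|x|_\infty\le L/2$, then for every real potential
\begin{equation}\label{speed}
  \|e^{-isH_L}f-e^{-isH_\infty}f\|_2\le2e^{9|s|-L/2}\|f\|_2 .
\end{equation}
To see this, expand both evolutions in Dyson series around the diagonal
operator $3+\lambda V_\omega$. The hopping term has norm at most $3$ and moves
supports by one step. So the terms of order $k\le L/2$ agree, and the rest of
each series has norm at most
$\sum_{k>L/2}(3|s|)^k/k!\le e^{3e|s|-L/2}$.

The $\ell^2$ norm of $\phi_0^\eta$ on $|x|_\infty>L/2$ is at most
$C/(\eta L)$. Thus, uniformly in $\omega$,
\begin{equation}\label{volume}
  \|\phi_t^L-\phi_t^\infty\|_2\le2e^{9t-L/2}+C/(\eta L).
\end{equation}
By \eqref{AJ}, the limits $L\to\infty$ in the theorem exist. For
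$t\le\lambda^{-3}$, replacing $L=\infty$ by
\[
  L=\lceil\lambda^{-4}\rceil
\]
changes $\langle J,W_T^{(\eta)}\rangle$ by $O(\lambda^2\|J\|_*)$. We fix this
$L$ from now on, drop it from the notation, and take $\lambda$ small. We write
$\one_x$ for the unit vector at $x$, $P_x$ for the projection onto it, and
\[
  \ell=\log\frac1\lambda,\qquad G_E=(H-E-i\eta)^{-1},\qquad
  M_q=\sup_{E\in\R}\|G_E\|_{q\to4}^2\quad(q=1,2).
\]
Here $\|\cdot\|_{q\to q'}$ is the operator norm from $\ell^q(\Lambda)$ to
$\ell^{q'}(\Lambda)$. By the spectral theorem,
\begin{equation}\label{poisson}
  \int_\R\|G_Ef\|_2^2\,dE=\int_\R\|G_E^*f\|_2^2\,dE=\frac\pi\eta\|f\|_2^2 .
\end{equation}

\subsection{Occupation times}
For any $f\in\ell^2(\Lambda)$, let
\[
  f_s=e^{-isH}f,\qquad \rho_f(x)=\int_0^t|f_s(x)|^2\,ds .
\]
Since $\int_\R e^{iEs-\eta|s|}f_s\,ds=2\eta\,G_EG_E^*f$, Plancherel's theorem
gives
\[
  \int_0^{1/\eta}|f_s(x)|^2\,ds\le C\eta^2\int_\R|(G_EG_E^*f)(x)|^2\,dE .
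\]
By Minkowski's inequality and \eqref{poisson}, the $\ell^2$ norm in $x$ of the
right side is at most
\[
  C\eta^2\int_\R\|G_EG_E^*f\|_4^2\,dE\le C\eta M_2\|f\|_2^2 .
\]
Cover $[0,t]$ by $\lceil T\rceil$ intervals of length $1/\eta$. By unitarity,
\begin{equation}\label{occupation}
  \|\rho_f\|_2\le C(1+T)\,\eta M_2\|f\|_2^2 .
\end{equation}
This holds for every $\omega$ and every $f$, so $f$ may depend on $\omega$.

\subsection{The gradient of the observable}
We may take $J$ real, so that $A_J$ is self-adjoint. Let
$Y=\langle\phi_t,A_J\phi_t\rangle$ and $\psi=e^{itH}A_J\phi_t$, where $A_J$ is
compressed to $\Lambda$. Duhamel's formula gives
\[
  \partial_x\phi_t=-i\lambda\int_0^te^{-i(t-s)H}P_x\phi_s\,ds,\qquad
  \partial_xY=2\lambda\im\int_0^t\overline{\psi_s(x)}\,\phi_s(x)\,ds .
\]
Hence $|\partial_xY|^2\le4\lambda^2\rho_\psi(x)\rho_{\phi_0}(x)$. Summing over
$x$ and using \eqref{occupation}, we obtain
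\[
  |\nabla Y|\le2\lambda\|\rho_\psi\|_2^{1/2}\|\rho_{\phi_0}\|_2^{1/2}
  \le C\|J\|_*(1+T)\,\lambda^3M_2 .
\]
Lemma \ref{l:res} below states that
$\|M_2\|_{L^r}\le C_r\ell^3\lambda^{-5/2}$. Now \eqref{poincare} yields
\eqref{fluct}.

By Lemma \ref{l:mean}, $\E Y\to\langle J,F_T\rangle$. The triangle inequality
gives \eqref{conv} for $r\ge1$, and Jensen's inequality gives it for $r<1$.
\qed

\section{Main Lemmata}

Three statements remain to be proved. The first is deterministic. It concerns
the free operator at an energy resolution $\e$ slightly coarser than $\eta$:
\[
  \e=\eta\ell^3,\qquad D_E=|H_0-E-i\e|^{-1/2}.
\]
Note that $\|D_E\|^2\le\e^{-1}$.

\begin{lemma}\label{l:free}
Uniformly in $E\in\R$,
\[
  \|D_E\|_{2\to4}^2\le C\e^{-1/4},\qquad
  \|D_E\|_{1\to2}^2=D_E^2(0,0)\le C\ell .
\]
\end{lemma}

The second transfers these bounds to the random operator.

\begin{lemma}\label{l:res}
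For $1\le r<\infty$,
\[
  \|M_2\|_{L^r}\le C_r\,\ell^3\lambda^{-5/2},\qquad
  \|M_1\|_{L^r}\le C_r\,\ell^7\lambda^{-1/2}.
\]
\end{lemma}

The third is the convergence in expectation, due to Chen \cite{Ch1} and quoted
as Theorem 2.1 in \cite{Ch2}. It plays no part in \eqref{fluct}.

\begin{lemma}\label{l:mean}
Let $m_T(J)=\E\langle\phi_{T/\eta},A_J\phi_{T/\eta}\rangle$. For every Schwartz
function $J$ and every $T\ge0$, we have $m_T(J)\to\langle J,F_T\rangle$ as
$\lambda\to0$.
\end{lemma}

\section{Proof of Lemma \ref{l:free}}

On $\Z^3$, the convolution kernel of $e^{-isH_0}$ is
\[
  u_s(x)=e^{-3is}\prod_{k=1}^3j_{x_k}(s),\qquad
  j_n(s)=\frac1{2\pi}\int_{-\pi}^\pi e^{i\Phi(\alpha)}d\alpha,\qquad
  \Phi(\alpha)=n\alpha+s\cos\alpha .
\]
For $s>0$ and $d=\big|s-|n|\big|$, we have the classical bound
\[
  |j_n(s)|\le C(sd)^{-1/4}.
\]
Indeed, where $|\Phi'|=|n-s\sin\alpha|<d/2$, we have $s-s|\sin\alpha|\ge d/2$,
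and so $|\Phi''|^2=s^2-s^2\sin^2\alpha\ge sd/2$. Splitting $[-\pi,\pi]$ into a
bounded number of intervals and applying van der Corput's lemma, we get
$|j_n(s)|\le Cd^{-1}+C(sd)^{-1/4}$. This suffices if $d\ge s^{1/3}$. Since
$|\Phi''|^2+|\Phi'''|^2=s^2$, the same lemma gives $|j_n(s)|\le Cs^{-1/3}$,
which suffices if $d\le s^{1/3}$.

The singularity $d^{-3/4}$ is integrable, so
$\int_R^{2R}|j_n(s)|^3ds\le CR^{-1/2}$ for all $n$ and all $R>0$. By H\"older's
inequality and $|u_{-s}(x)|=|u_s(x)|\le1$,
\begin{equation}\label{dispersion}
  \sup_x\int_{R\le|s|\le2R}|u_s(x)|\,ds\le C\min(R,R^{-1/2}).
\end{equation}
For $|s|\le L/20$, the kernel of $e^{-isH_0}$ on $\Lambda$ differs from $u_s$
by at most $2e^{-L/20}$, by \eqref{speed}. It therefore also satisfies
\eqref{dispersion} when $R\le L/40$.

The function $\kappa(a)=\int_0^\infty e^{-a\cosh y}dy$ is decreasing, and
$\kappa(a)\le Ce^{-a}\log(2+1/a)$. Integrating first in $s$ shows that
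$\int_\R\kappa(\e|s|)e^{is\beta}ds=\pi(\beta^2+\e^2)^{-1/2}$. Hence
\[
  D_E^2=\frac1\pi\int_\R\kappa(\e|s|)\,e^{isE}e^{-isH_0}\,ds
  =\sum_{R\in2^\Z}K_R,
\]
where $K_R$ is the contribution of $R\le|s|<2R$. Since $\e L\ge\lambda^{-2}$,
the terms with $R>L/40$ have total norm at most $C\e^{-1}e^{-\e L/40}\le1$ on
$\ell^2$, and hence also as maps $\ell^{4/3}\to\ell^4$ and
$\ell^1\to\ell^\infty$. For the other terms,
\[
  \|K_R\|_{2\to2}\le\kappa(\e R)R,\qquad
  \|K_R\|_{1\to\infty}\le C\kappa(\e R)\min(R,R^{-1/2}).
\]
Interpolation gives $\|K_R\|_{4/3\to4}\le C\kappa(\e R)R^{1/4}$. Therefore
\begin{align*}
  \|D_E\|_{2\to4}^2=\|D_E^2\|_{4/3\to4}
  &\le1+C\sum_R\kappa(\e R)R^{1/4}\le C\e^{-1/4},\\
  \|D_E\|_{1\to2}^2=D_E^2(0,0)
  &\le1+C\sum_R\kappa(\e R)\min(R,R^{-1/2})\le C\ell .
\end{align*}
This proves the lemma. \qed

\section{Proof of Lemma \ref{l:res}}\label{s:res}

Write $\lambda D_EV_\omega D_E=\sum_x\omega_xB_x$ with
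$B_x=\lambda D_EP_xD_E$. By translation invariance and Lemma \ref{l:free},
\[
  \sum_xB_x^2=\lambda^2D_E^2(0,0)\,D_E^2,\qquad
  \Big\|\sum_xB_x^2\Big\|\le\frac{C\lambda^2\ell}{\e}=C\ell^{-2}.
\]
By \eqref{nck} and a union bound, outside an event of probability
$C\e^{-1}L^3e^{-c\ell^2}$ we have
$\|\lambda D_{E'}V_\omega D_{E'}\|\le\frac14$ for all $E'\in\e\Z\cap[0,6]$.
This probability is smaller than any power of $\lambda$, and
$M_q\le\eta^{-2}$ always. So the exceptional event may be ignored.

Given $E\in\R$, let $E'$ be the nearest point of $\e\Z\cap[0,6]$. For
$\beta\in[0,6]$ we have $|\beta-E'|\le|\beta-E|+\e$, and so
$|\beta-E'-i\e|\le2|\beta-E-i\e|$. Thus $\|D_ED_{E'}^{-1}\|^2\le2$, and
\[
  \|\lambda D_EV_\omega D_E\|\le\tfrac12\qquad\text{for all }E\in\R .
\]
The operator $D_E(H_0-E-i\e)D_E$ is unitary. A Neumann series therefore
inverts $D_E(H-E-i\e)D_E$, and gives
\[
  \widetilde G:=(H-E-i\e)^{-1}=D_EBD_E,\qquad\|B\|\le2 .
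\]
To pass from $\e$ to $\eta$, put $\mu=i(\eta-\e)$ and use the resolvent
identity twice:
\[
  G_E=\widetilde G+\mu\widetilde G^2+\mu^2\widetilde GG_E\widetilde G
  =D_EB'D_E,\qquad\|B'\|\le2+4+\frac{4\e}\eta\le10\ell^3 .
\]
Here we used $|\mu|\le\e$, $\|D_E\|^2\le\e^{-1}$ and $\|G_E\|\le\eta^{-1}$. So
$\|G_E\|_{q\to4}\le10\ell^3\|D_E\|_{2\to4}\|D_E\|_{q\to2}$. By Lemma
\ref{l:free},
\[
  M_2\le C\ell^6\e^{-5/4}\le C\ell^3\lambda^{-5/2},\qquad
  M_1\le C\ell^7\e^{-1/4}\le C\ell^7\lambda^{-1/2}.
\]
This proves the lemma, and completes the proof of \eqref{fluct}. \qed

\section{Proof of Lemma \ref{l:mean}}\label{s:mean}

In this section $n\in\Z^3$ is fixed, and all limits are as $\lambda\to0$. By
\eqref{dispersion}, $u_s(n)$ is integrable in $s$. Hence the free Green
function
\begin{equation}\label{gn}
  g_n(w)=i\int_0^\infty e^{iws}u_s(n)\,ds
\end{equation}
is bounded and uniformly continuous on $\im w\ge0$, and $g_n(E)\to0$ as
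$E\to\pm\infty$. For $\im w>0$, it equals $\int\chi_n(u)(e(u)-w)^{-1}du$. Since
$e$ is even, $g_{-n}=g_n$ and
$\im g_n(E)=\pi\int\delta(e(u)-E)\chi_n(u)\,du$. Thus
\begin{equation}\label{Q}
  Q\chi_n=2\im(g_n\circ e)-2\chi_n\im(g_0\circ e).
\end{equation}
The total collision rate $2\im(g_0\circ e)$ is bounded, so $Q$ is bounded in
the supremum norm. By \eqref{Q} and density, it preserves $C(\Tor^3)$.

Splitting the integral \eqref{gn} at $s=L/20$ and using \eqref{speed}, we also
find that on $\Lambda$
\begin{equation}\label{freeres}
  (H_0-w)^{-1}(y+n,y)=g_n(w)+o(1),\qquad\text{uniformly in }\im w\ge\eta .
\end{equation}

\subsection{The resolvent near the diagonal}\label{s:local}
Following the scheme of \cite{BDH2}, we show that
\begin{equation}\label{local}
  \E\sup_{E\in\R,\;y\in\Lambda}|G_E(y+n,y)-g_n(E)|^2\to0 .
\end{equation}
Outside an event of probability $CL^3e^{-1/(2\lambda)}$, we have
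\begin{equation}\label{smallV}
  \|\lambda V_\omega\|\le\lambda^{1/2},
\end{equation}
and then $\|G_E\|\le2\lambda$ for $|E|>1/\lambda$. Since
$\|G_E\|\le\eta^{-1}$ always, and $g_n$ vanishes at infinity, it suffices to
consider $|E|\le1/\lambda$.

The matrix $G_E$ is symmetric, and
\begin{equation}\label{dG}
  \partial_zG_E=-\lambda G_EP_zG_E .
\end{equation}
By the Schwarz inequality, $|\nabla G_E(x,y)|\le\lambda M_1$. Hence
\eqref{poincare} and Lemma \ref{l:res} give
$\|G_E(x,y)-\E G_E(x,y)\|_{L^r}\le C_r\ell^7\lambda^{1/2}$. Let
\[
  Z=\sup_{|E|\le1/\lambda}\max_{x,y}|G_E(x,y)-\E G_E(x,y)| .
\]
As $G_E$ is $\eta^{-2}$-Lipschitz in $E$, restricting $E$ to $\lambda^5\Z$
changes $Z$ by $O(\lambda)$. What remains is a maximum of $O(\lambda^{-30})$
variables, which costs a factor $C\lambda^{-30/r}$ in $L^r$. Taking $r$ large,
we get $\|Z\|_{L^2}\le C\lambda^{1/3}$.

It remains to find $\E G_E$. By translation invariance, $\theta=\E G_E(x,x)$
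does not depend on $x$, and $\im\theta\ge0$. Let $w=E+i\eta+\eta\theta$, and let
$\Theta$ be the diagonal matrix with entries $G_E(x,x)-\theta$, so that
$\|\Theta\|\le Z$. Integration by parts and \eqref{dG} give
$\lambda\E[V_\omega G_E]=-\eta\,\E[(\theta+\Theta)G_E]$. Taking expectations in
$(H-E-i\eta)G_E=1$, we obtain
\[
  \E G_E=G^0+\eta\,G^0\,\E[\Theta G_E],\qquad G^0=(H_0-w)^{-1}.
\]
By the resolvent identity and \eqref{freeres},
\[
  \eta\|(G^0)^*\one_x\|_2^2\le\im G^0(x,x)\le C,\qquad
  \eta\,\E\|G_E\one_y\|_2^2=\im\theta .
\]
The Schwarz inequality now yields
\[
  |\E G_E(x,y)-G^0(x,y)|\le C\lambda^{1/3}|\theta|^{1/2}.
\]
For $x=y$, this gives $|\theta|\le C+C|\theta|^{1/2}$. So $\theta$ is bounded
and $w=E+O(\eta)$. By \eqref{freeres} and uniform continuity,
$\E G_E(y+n,y)=g_n(E)+o(1)$ uniformly. This proves \eqref{local}.

\subsection{The response to a single impurity}
Put $\Gamma_n=g_n(H_0)$, and define $\zeta_t^n$ by
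\begin{equation}\label{response}
  \partial_y\phi_t(y+n)=-\lambda(\Gamma_n\phi_t)(y)+\lambda\zeta_t^n(y).
\end{equation}
We claim that the remainder is small, in the sense that
\begin{equation}\label{remainder}
  \E\Big[\eta\int_0^\infty e^{-2\eta t}\|\zeta_t^n\|_2^2\,dt\Big]\to0 .
\end{equation}

By \eqref{gn},
\[
  \|g_n(H)-\Gamma_n\|\le\int_0^\infty|u_s(n)|\min(2,s\|\lambda V_\omega\|)\,ds .
\]
This is bounded, and is $o(1)$ on the event \eqref{smallV}. So in proving
\eqref{remainder} we may replace $\Gamma_n$ by $g_n(H)$.

The transform $f_t\mapsto i\int_0^\infty e^{iEt-\eta t}f_t\,dt$ sends $\phi_t$
to $G_E\phi_0$. We may differentiate under this integral, because
$\|\partial_y\phi_t\|_2\le\lambda t$. By \eqref{dG}, the transform of
$\zeta_t^n(y)$ is therefore
\[
  \big[g_n(E)-G_E(y+n,y)\big](G_E\phi_0)(y)
  +\big([g_n(H)-g_n(E)]G_E\phi_0\big)(y).
\]
By Plancherel's theorem, \eqref{poisson} and the spectral theorem, the random
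variable in \eqref{remainder} is at most
\[
  \sup_{E,y}|G_E(y+n,y)-g_n(E)|^2
  +\sup_{\beta\in\R}\frac1\pi\int_\R
  \frac{\eta\,|g_n(\beta)-g_n(E)|^2}{(\beta-E)^2+\eta^2}\,dE .
\]
The first term tends to zero in mean by \eqref{local}. The second tends to zero
because $g_n$ is bounded and uniformly continuous. This proves
\eqref{remainder}.

\subsection{The Boltzmann equation}
For a Schwartz function $a$ on $\R^3$, let $a_\eta$ denote multiplication by
$a(\eta x)$ on $\Lambda$. Taylor's formula gives, in operator norm,
\[
  [\tau_n,a_\eta]=\eta\,(n\cdot\nabla a)_\eta\tau_n+O(\eta^2),\qquad
  a_\eta\tau_n=A_{a\otimes\chi_n}+O(\eta).
\]
The periodic boundary is harmless here, since $a$ decays rapidly and
$\eta L\ge\eta^{-1}$. It follows that
\begin{equation}\label{symbol}
  b_1(p)\,a_\eta\,b_2(p)=A_{a\otimes b_1b_2}+o(1)
\end{equation}
for trigonometric polynomials $b_1,b_2$. By \eqref{AJ} and uniform
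approximation, this extends to all $b_1,b_2\in C(\Tor^3)$.

Let $J=a\otimes\chi_n$. The Schr\"odinger equation gives
\begin{equation}\label{heisenberg}
\begin{split}
  \frac d{dt}\E\langle\phi_t,a_\eta\tau_n\phi_t\rangle
  ={}&\E\langle\phi_t,i[H_0,a_\eta]\tau_n\phi_t\rangle\\
  &+i\lambda\sum_xa(\eta x)\,
  \E\big[(\omega_x-\omega_{x+n})\overline{\phi_t(x)}\phi_t(x+n)\big].
\end{split}
\end{equation}
The first term gives the transport part of $\cL J$, since
\[
  i[H_0,a_\eta]=\eta\sum_j(\partial_{X_j}a)_\eta\sin(2\pi p_j)+O(\eta^2).
\]
In the second term, integration by parts replaces $\omega_x-\omega_{x+n}$ by
$\partial_x-\partial_{x+n}$. We insert \eqref{response} for the four
derivatives $\partial_x\phi_t(x)$, $\partial_x\phi_t(x+n)$,
$\partial_{x+n}\phi_t(x)$ and $\partial_{x+n}\phi_t(x+n)$. In this order, they
produce
\[
  -i\eta\,\E\big\langle\phi_t,\big(\Gamma_0^*a_\eta\tau_n+a_\eta\Gamma_n
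  -\Gamma_n^*\tau_n^*a_\eta\tau_n-a_\eta\tau_n\Gamma_0\big)\phi_t\big\rangle,
\]
with an error of at most $C\eta\sum_{k\in\{0,n,-n\}}\E\|\zeta_t^k\|_2$. By
\eqref{remainder} and the Schwarz inequality, the integral of this error over
$0\le t\le T/\eta$ tends to zero. By \eqref{symbol}, the displayed expression
equals $\eta\,m_{\eta t}(a\otimes b)+o(\eta)$ uniformly in $t$, where
\[
  b=-i\big(\overline{g_0\circ e}\;\chi_n+g_n\circ e-\overline{g_n\circ e}
  -\chi_n\,(g_0\circ e)\big)=Q\chi_n
\]
by \eqref{Q}. Integrating \eqref{heisenberg}, we conclude that for each $T$
\begin{equation}\label{approx}
  m_T(J)=m_0(J)+\int_0^Tm_{T'}(\cL J)\,dT'+o(1).
\end{equation}
Moreover, convergence of Riemann sums gives
\begin{equation}\label{initial}
  m_0(J)\to\int a(X)h(X)^2e^{2\pi in\cdot\nabla S(X)}\,dX=\langle J,F_0\rangle .
\end{equation}

Let $\mathcal D$ be the span of the functions $a\otimes b$ with
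$\widehat a\in C_c^\infty(\R^3)$ and $b\in C(\Tor^3)$. Both $|m_T(J)|$ and
$|\langle J,F_T\rangle|$ are at most $\|J\|_*$, and $Q$ is bounded. So uniform
approximation of $b$ by trigonometric polynomials extends \eqref{weak},
\eqref{approx} and the limit in \eqref{initial} to all $J\in\mathcal D$. The
operator $\cL$ preserves $\mathcal D$ and does not enlarge the $\xi$-support of
$\widehat J$. Hence $\|\cL^kJ\|_*\le C_J^k\|J\|_*$ for $J\in\mathcal D$.

Along any sequence $\lambda\to0$, put
$d_T(J)=\limsup|m_T(J)-\langle J,F_T\rangle|\le2\|J\|_*$. Subtracting
\eqref{weak} from \eqref{approx} and using Fatou's lemma, we get
$d_T(J)\le\int_0^Td_{T'}(\cL J)\,dT'$ for $J\in\mathcal D$. After $k$
iterations,
\[
  d_T(J)\le2\|J\|_*\frac{(C_JT)^k}{k!}.
\]
Letting $k\to\infty$ shows that $d_T=0$ on $\mathcal D$. Every Schwartz
function is a $\|\cdot\|_*$-limit of elements of $\mathcal D$, so the lemma
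follows. \qed

\begin{thebibliography}{99}

\bibitem{BDH1} A. Black, R. Drogin, F. Hern\'andez, \emph{Tail bounds for the
Dyson series of random Schr\"odinger equations}, arXiv:2502.02566.

\bibitem{BDH2} A. Black, R. Drogin, F. Hern\'andez, \emph{Self-consistent
equations and quantum diffusion for the Anderson model}, arXiv:2506.06468.

\bibitem{Bu} M. Butz, \emph{Dynamical self-averaging for a lattice
Schr\"odinger equation with weak random potential}, arXiv:1312.6979.

\bibitem{Ch1} T. Chen, \emph{Localization lengths and Boltzmann limit for the
Anderson model at small disorders in dimension 3}, J. Stat. Phys. \textbf{120}
(2005), 279--337.

\bibitem{Ch2} T. Chen, \emph{Convergence in higher mean of a random
Schr\"odinger to a linear Boltzmann evolution}, Comm. Math. Phys. \textbf{267}
(2006), 355--392; arXiv:math-ph/0407037.

\bibitem{ESY} L. Erd\H os, M. Salmhofer, H.-T. Yau, \emph{Quantum diffusion for
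the Anderson model in the scaling limit}, Ann. Henri Poincar\'e \textbf{8}
(2007), 621--685.

\bibitem{EY} L. Erd\H os, H.-T. Yau, \emph{Linear Boltzmann equation as the
weak coupling limit of a random Schr\"odinger equation}, Comm. Pure Appl. Math.
\textbf{53} (2000), 667--735.

\bibitem{He} F. Hern\'andez, \emph{Lecture notes on quantum diffusion and
random matrix theory}, arXiv:2511.04380.

\bibitem{Ka} T. Kato, \emph{Wave operators and similarity for some
non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{Pi} G. Pisier, \emph{Probabilistic methods in the geometry of Banach
spaces}, in: Probability and Analysis, Lecture Notes in Math. \textbf{1206},
Springer, 1986, 167--241.

\bibitem{Sp} H. Spohn, \emph{Derivation of the transport equation for electrons
moving through random impurities}, J. Stat. Phys. \textbf{17} (1977), 385--412.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press,
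1993.

\bibitem{To} P. A. Tomas, \emph{A restriction theorem for the Fourier
transform}, Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\bibitem{Tr} J. A. Tropp, \emph{User-friendly tail bounds for sums of random
matrices}, Found. Comput. Math. \textbf{12} (2012), 389--434.

\end{thebibliography}

\end{document}
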